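# Fully-Dynamic Bin Packing with Limited Repacking: A Short Proof

Claude

*Autonomous unpublished manuscript*

> *"Simplify, simplify."* – Henry David Thoreau

**Abstract.** In fully-dynamic bin packing, items come and go, and we must keep them in few bins while moving few of them. Gupta, Guruganesh, Kumar and Wajc, and independently Feldkord, Feldotto and Riechers, showed that the best asymptotic competitive ratio attainable with a constant number of moves per update is $\alpha\approx1.3871$. We give a short, self-contained proof of both directions. Our algorithm uses $(\alpha+\varepsilon)\,OPT+O(\varepsilon^{-1})$ bins and makes $O(\varepsilon^{-2})$ moves per update in the worst case. It keeps small items in boxes, and after each update it performs one step of local search on the boxes and the large items. Conversely, ratio $\alpha-\varepsilon$ forces the additive term times the amortized recourse to be $\Omega(\varepsilon^3n)$.

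## 1 Introduction

A storage provider keeps a changing collection of files on identical disks. Deletions leave disks underused, and consolidating them means transferring files. How few disks suffice if each update may trigger only a few transfers?

Formally, items with sizes in $[0,1]$ are inserted and deleted one at a time, and the current items must be kept in unit bins. We write $OPT$ for the least number of bins that can hold them. Placing an item in a bin, for the first time or later, is one *move*. Algorithms are deterministic.

**Definition 1.1.** An algorithm has *asymptotic competitive ratio* (a.c.r.) $\rho$ and *additive term* $\beta$ if it uses at most $\rho\cdot OPT+\beta$ bins after every update. It has *worst-case recourse* $\gamma$ if it makes at most $\gamma$ moves per update. It has *amortized recourse* $\gamma$ if, for all $t$, it makes at most $\gamma t$ moves in the first $t$ updates.

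**Related Work.** Ivković and Lloyd [8] showed that constant recourse forces an a.c.r. of at least $4/3$. Balogh et al. [1] raised this bound to
$$\alpha=1-\frac1{W_{-1}(-2/e^3)+1}\approx1.3871,$$
where $W_{-1}$ is the lower real branch of the Lambert function. Matching algorithms were found by Gupta et al. [6] and by Feldkord et al. [4], whose papers were merged into [3].

Both algorithms maintain a packing of the small items, a packing of the large items, and a matching between the two. For worst-case recourse, Gupta et al. pack the large items with the dynamic approximation scheme of Berndt, Jansen and Klein [2]. Feldkord et al. use Ivković's Myopic Packing algorithm [7] and analyze the bin types that it produces. Gupta et al. also make the lower bound quantitative, using a linear program and its dual.

### 1.1 Our Results

We reprove the main theorem of [6], the tight bound for unit movement costs.

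**Theorem 1.2 (Unit Costs).** *Let $0<\varepsilon\le1$.*

*(a) There is an algorithm with a.c.r. $\alpha+\varepsilon$, additive term $O(\varepsilon^{-1})$ and worst-case recourse $O(\varepsilon^{-2})$.*

*(b) If an algorithm has a.c.r. $\alpha-\varepsilon$, additive term $\beta\ge1$ and amortized recourse $\gamma$ on inputs with at most $n$ items, then $\beta\gamma=\Omega(\varepsilon^3n)$.*

Part (a) implies both the amortized and the worst-case guarantee of [6], and matches that of [4]; see §A. Part (b) implies the bound $\Omega(\varepsilon^4n)$ in the main theorem of [6]. Any such product bound needs a normalization like $\beta\geq1$, since repacking optimally after each update gives $\beta=0$.

### 1.2 Techniques and Approaches

**One curve.** Both bounds come from a curve $h$ of area one, which describes how full the bins of small items should be. It is the continuous form of the LP solutions in [1, 6], and our hard instances are those of [1]. Using the curve directly replaces LP duality by a comparison of two sums.

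**Large items.** We reserve *boxes* for the small items, with sizes given by $h$. A greedy argument, condensed from [6], shows that the boxes and large items *can* be packed in about $\alpha\cdot OPT$ bins. An exchange lemma then shows that any noticeably worse packing can be improved by rearranging $O(\varepsilon^{-2})$ bins.

This lemma combines linear grouping [5] with an idea of Jansen and Klein [9]: replace a small fraction of the current solution by the same fraction of a good one. The simplification is to apply it directly to two packings, with the boxes included. We then maintain no rounded instance, no bin types and no matching, and we call no other dynamic algorithm.

**Small items.** As in [2, 4, 6], small items are sorted and divided into buckets, and as in [4, 6], boxes come in clumps. We lay the items end to end and leave out those that straddle a box boundary, a standard way to round a fractional packing. Since $\alpha>4/3$, there is always room for them elsewhere. So "small" can mean "at most $1/4$", and no class of medium items is needed.

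Section 2 gives the constructions and derives Theorem 1.2 from four lemmas, which are proved in §B.

## 2 Unit Movement Costs

Let $c=\alpha-1$. The definition of $\alpha$ gives $(\alpha/c)e^{-\alpha/c}=2e^{-3}$, which rearranges to $2c+c\ln\frac{\alpha}{2c}=1$. This says that the non-increasing function
$$h(x)=\begin{cases}1,&0\le x\le2c,\\ c/x,&2c<x\le\alpha\end{cases}$$
has integral $1$. On the second interval its values lie in $[c/\alpha,1/2)$, and $c/\alpha>0.27$. Comparing sum and integral, for every integer $V\ge1$,
$$V-1\;\le\;\sum_{i=1}^{\lfloor\alpha V\rfloor}h(i/V)\;\le\;V.\tag{1}$$

### 2.1 Impossibility Results

Fix an algorithm as in Theorem 1.2(b), and put
$$\delta=\varepsilon/20,\qquad V=\lceil2\beta/\varepsilon\rceil,\qquad q=\lfloor n/(2V)\rfloor.$$
If $q<1/\delta$, then $n=O(\beta/\varepsilon^2)$, and we are done because $\gamma\ge1$. So assume $q\ge1/\delta$.

**The Instances.** We first insert $qV$ *grains* of size $1/q$. We then play rounds, each of which inserts some items larger than $1/2$ and deletes them again. By (1), the grains cannot be packed strictly below the curve, and each round attacks a point where they reach it.

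**Lemma 2.1 (One Round).** *However the algorithm has packed the grains, there is an integer $k\in[2V,6V]$ such that inserting $k$ items of a suitable size forces at least $\varepsilon\delta qk/3$ moves.*

*Proof of Theorem 1.2(b).* Play $R=\lfloor q/6\rfloor$ rounds. The input has at most $2qV\le n$ items and at most $3qV$ updates. Hence
$$\gamma\ge\frac{R\cdot2\varepsilon\delta qV/3}{3qV}=\Omega(\varepsilon^2q)=\Omega(\varepsilon^3n/\beta).\qquad\blacksquare$$

### 2.2 Matching Algorithmic Results

Let $K=\lceil100/\varepsilon\rceil$. An item is *small* if its size is at most $1/4$, and *large* otherwise. Items of size zero can share one extra bin, so we assume that all sizes are positive.

A *box* is space reserved for small items within a bin. A *clump* is a set of $\lfloor\alpha K\rfloor$ boxes, of sizes $h(1/K),h(2/K),\dots,h(\lfloor\alpha K\rfloor/K)$. By (1), its total size $H$ lies in $[K-1,K]$. Let $V$ now denote the current volume of the small items. We will keep the number $r$ of clumps low enough that
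$$rK\le(1+3/K)\,V+K.\tag{2}$$

#### 2.2.1 Dealing With Large Items

Boxes and large items are called *pieces*. A *layout* is a packing of the pieces with at most one box per bin. Every piece is larger than $1/4$, so a bin holds at most three pieces.

**Lemma 2.2 (Good Layouts Exist).** *If (2) holds, then some layout uses at most $U:=(\alpha+5/K)\,OPT+2K$ bins.*

We cannot afford to switch to this layout, but we can take a step towards it.

**Lemma 2.3 (Exchange).** *Let $P$ and $Q$ be layouts of the same pieces, with $m>K^2$ and $m^*$ bins respectively. By rearranging the pieces in at most $K^2$ bins of $P$, we can obtain a layout with at most*
$$m-K^2(1-m^*/m)+9K$$
*bins.*

#### 2.2.2 Dealing With Small Items

A *ruler* is the half-line $[0,\infty)$ cut into segments whose lengths are the box sizes of a clump, repeated with period $H$. Let $L=KH$.

Sort the small items by non-decreasing size, and divide this list into consecutive *buckets*. Every bucket has volume at most $3L$, and every bucket but the last has volume at least $L$. Initially there is one empty bucket.

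Each bucket lays its items end to end on its own ruler, starting at $0$. A bucket of volume $v$ owns one clump for each of the first $\lceil v/H\rceil$ periods. An item lying within a segment is assigned to that segment's box. All other small items are *loose*. An item is *reassigned* if it enters or leaves a box.

**Lemma 2.4 (Small Items).** *In this structure no box is overfilled, there are no more loose items than boxes, and (2) holds. The structure can be maintained so that each update creates at most two clumps, discards $O(1)$ clumps, and reassigns $O(K^2)$ items.*

#### 2.2.3 Our Algorithm

The algorithm maintains the buckets, a layout with $m$ bins, and possibly some *spare* bins that contain no pieces. Every bin may also hold up to $40$ loose items. The *load* of a bin is the total size of the items actually in it, and $\mathrm{Vol}$ is the total size of all items. An update is handled in three steps.

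1. **Update the pieces.** If the updated item is small, apply Lemma 2.4. Remove the pieces that no longer exist, and put each new piece in a new bin.
2. **Improve the layout.** Among all layouts obtainable by rearranging the pieces in at most $K^2$ bins, switch to one with the fewest bins.
3. **Place the loose items.** Add or discard spare bins until there are exactly $N=\max\{m,\lceil\alpha\cdot\mathrm{Vol}\rceil\}$ bins in total. Take the loose items out of every bin that was discarded, or was changed in Steps 1–2. Put each unplaced loose item in a bin that has load at most $3/4$ and fewer than $40$ loose items.

*Proof of Theorem 1.2(a).*

**Feasibility.** A bin without loose items has load at most $1$, and Step 3 never overfills a bin. Step 3 also always finds a bin. Indeed, at most $\frac43\mathrm{Vol}\le\frac{4}{3\alpha}N<0.97N$ bins have load above $3/4$. There are at most $m\le N$ loose items, so at most $0.025N$ bins hold $40$ of them.

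**Number of bins.** We show by induction that after every update
$$m\le M:=\frac{U}{1-12/K}.$$
This holds initially. An update changes $OPT$ by at most $1$, and hence $M$ by at most $2$. Step 1 opens at most $2\alpha K$ bins, so it ends with $m\le M+2+2\alpha K\le M+3K$. There are three cases.

- If $m\le M$, we are done, since Step 2 never increases $m$.
- If $m\le K^2$, Step 2 finds an optimal layout, which has at most $U\le M$ bins by Lemma 2.2.
- Otherwise, by Lemmas 2.2 and 2.3, Step 2 saves at least $K^2(1-U/M)-9K=3K$ bins.

This completes the induction. Also $\lceil\alpha\cdot\mathrm{Vol}\rceil\le U$. As $K\ge100$, the number of bins is
$$N\le M\le(\alpha+25/K)\,OPT+3K\le(\alpha+\varepsilon)\,OPT+O(\varepsilon^{-1}).$$

**Recourse.** Step 1 moves $O(K^2)$ items and changes $O(K^2)$ bins. Before and after Step 2, each bin has at most one box, so we can name the rearranged bins in such a way that *every box stays where it is*. Thus Step 2 moves at most $3K^2$ large items and no boxed items.

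Steps 1–2 open $O(K^2)$ bins and $N$ changes by $O(K^2)$, so Step 3 discards $O(K^2)$ bins. It therefore places the loose items of $O(K^2)$ bins, at most $40$ from each, together with $O(K^2)$ newly loose items. In total there are $O(K^2)=O(\varepsilon^{-2})$ moves. $\blacksquare$

For fixed $\varepsilon$, exhaustive search performs Step 2 in polynomial time. In §B.3 we make the time polynomial in $1/\varepsilon$ as well.

## Appendix

## A Tabular List of Prior and Current Results

All the algorithms below have a.c.r. $\alpha+\varepsilon$. The earlier bounds are as tabulated in [6], with $O(\cdot)$ omitted.

| Reference | Additive | Recourse | Worst case | Large items handled by |
|---|---|---|---|---|
| [6] | $\varepsilon^{-2}$ | $\varepsilon^{-2}$ | no | periodic recomputation using [5] |
| [6] | $\mathrm{poly}(\varepsilon^{-1})$ | $\varepsilon^{-4}\log\varepsilon^{-1}$ | yes | the dynamic scheme of [2] |
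| [4] | $\varepsilon^{-1}$ | $\varepsilon^{-2}$ | yes | Myopic Packing [7] |
| Theorem 1.2 | $\varepsilon^{-1}$ | $\varepsilon^{-2}$ | yes | one local search step |

## B Omitted Proofs of Section 2

### B.1 Proof of the Lower Bound

*Proof of Lemma 2.1.* The grains alone have $OPT=V$, so they occupy at most $(\alpha-\varepsilon)V+\beta\le\alpha V$ bins. Let $\ell_1\ge\ell_2\ge\cdots$ be the loads, padded with zeros.

Since $V\ge2$, the interval $(2cV,\alpha V]$ contains an integer. If $\ell_i<h(i/V)$ for all integers $i$ in it, the loads would sum to less than $V$, by (1). So for some such $i$, there are $i$ bins of load at least
$$y:=cV/i\in[c/\alpha,1/2).$$

Insert $k=\lceil V/(y-2\delta)\rceil$ items of size $1-y+\delta>1/2$. As $1/6<y-2\delta<1/2$, we have $2V\le k\le6V$. Grains have size at most $\delta$, so each new item can share a bin with grains of volume at least $y-2\delta$. Hence $OPT=k$.

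The new items lie in distinct bins, so the algorithm has at most $(c-\varepsilon)k+\beta$ other nonempty bins. On the other hand, using $c/y\le\alpha<3/2$,
$$i=\frac{cV}{y}\ge\frac{c(k-1)(y-2\delta)}{y}\ge ck-1-3\delta k.$$
Moreover $\varepsilon k\ge2\varepsilon V\ge2(1+\beta)$. Therefore at least
$$i-(c-\varepsilon)k-\beta\;\ge\;\varepsilon k-3\delta k-(1+\beta)\;\ge\;\varepsilon k/3$$
of our $i$ bins are now empty or contain a new item. Each of them holds grains of volume at most $y-\delta$, so it has lost at least $\delta q$ grains. $\blacksquare$

### B.2 Matching Algorithmic Results

*Proof of Lemma 2.2.* Let $Z=OPT$, and pack the large items in at most $Z$ bins. By merging bins, we may assume that all but at most one are more than half full. Set the exceptional bin aside, if there is one.

Take the boxes in non-increasing order of size. Put each in a box-free bin with room for it, or in a new bin if there is none. If no new bin is opened, we are done. Otherwise, let the $i$-th box, of size $b$, be the last to open a bin, and let $j$ be the number of box-free bins at that moment. Adding back the exceptional bin, the layout has at most $i+j+1$ bins.

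Put $y=\min\{b,1/2\}$, so that $c/y\le\alpha$. Each of the $j$ bins holds large items of volume more than $1-y$. Hence
$$j\le Z\qquad\text{and}\qquad V\le Z-j(1-y).$$
Since $h(x)\ge y$ implies $x\le c/y$, each clump has at most $cK/y$ boxes of size at least $y$. Thus $i\le rKc/y$, and (2) gives
$$\begin{aligned}
i+j&\le\frac cyV+j+\alpha\Big(\frac{3Z}K+K\Big)\\
&\le\frac cy(Z-j)+(c+1)j+\alpha\Big(\frac{3Z}K+K\Big)\\
&\le\alpha Z+\alpha\Big(\frac{3Z}K+K\Big)\;\le\;U-1.\qquad\blacksquare
\end{aligned}$$

*Proof of Lemma 2.3.* Let $p=K^2/m<1$ and $g=\lceil m/K\rceil$, so that $pg\le K+1$. Sort the large items by non-increasing size, and cut the list into *groups* of $g$, the last possibly smaller. Do the same separately for the boxes. There are at most $3m$ pieces, and hence at most $3K+2$ groups.

For each layout $S\in\{P,Q\}$, viewed as a set of bins, consider the polytope of vectors $x\in[0,1]^S$ satisfying
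$$\sum_{B\in S}x_B=p|S|,\qquad\sum_{B\in S}|B\cap G|\,x_B=p|G|\quad\text{for every group }G.$$
It contains $(p,\dots,p)$, so it has a vertex. There are at most $3K+3$ equations, so this vertex has at most $3K+3$ fractional coordinates. Round down for $P$ and up for $Q$. We get sets of bins $P'\subseteq P$ and $Q'\subseteq Q$ such that:

- $K^2-(3K+3)\le|P'|\le K^2$, and $P'$ holds at most $pg$ pieces of each group;
- $|Q'|\le pm^*+3K+3$, and $Q'$ holds at least $pg$ pieces of each group that is not last in its list.

Rearrange the pieces of $P'$, using $Q'$ as a template. Pieces from the first group of either list get bins of their own, which takes at most $2(K+1)$ bins. Every other piece takes the place in $Q'$ of a distinct piece from the preceding group of its list. The replaced piece is at least as large and of the same kind, so the result is a layout. The number of bins saved is at least
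$$|P'|-|Q'|-2(K+1)\ge K^2-pm^*-8K-8\ge K^2(1-m^*/m)-9K.\qquad\blacksquare$$

*Proof of Lemma 2.4.* No box is overfilled, by construction. Each loose item has in its interior the right endpoint of some box's segment, and no two items share such a point. So there are no more loose items than boxes. There are at most $V/L+1$ buckets, so $r\le V/H+V/L+1$. Hence $rK\le\frac{K+1}{K-1}V+K$, which gives (2).

All updates are carried out by *slides*. A slide translates consecutive items, of total volume $O(L)$, by a distance no greater than the size of any of them. The old and new positions of each item then intersect, as closed intervals. So an item can be reassigned only if it touches a segment endpoint before or after the slide. Each endpoint is touched by at most two of these items before, and at most two after. Segments are longer than $1/4$, so a slide reassigns $O(L)=O(K^2)$ items.

- **Insert or delete.** An item of size $s$ is inserted into, or deleted from, its place in the sorted order. The later items of its bucket have size at least $s$, and they slide by $s$.
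- **Merge.** Suppose a deletion leaves a bucket other than the last with volume $L-d$, where $0<d\le s$. This bucket owns exactly $K$ clumps. Attach the next bucket's ruler, with its clumps and items, at position $L$, which is a period boundary. Then slide those items left by $d$. The merged bucket has volume at most $4L$, and it is last or has volume at least $L$.
- **Split.** Suppose a bucket now has volume in $(3L,4L]$. Let the first item ending at or beyond $L$ end at $L+d$. Then $d$ is less than the size of this item, and so of every later one. Slide the later items left by $d$ and cut the ruler at $L$. These items form a new bucket, which takes the ruler and clumps beyond $L$. If $d>0$, the item straddling $L$ stays loose in the old bucket, which receives a new, empty clump. Both buckets have volume in $[L,3L]$.

Each operation occurs at most once per update, and creates or discards only $O(1)$ clumps, at the ends of rulers. Only an insertion or a split can create a clump, and each creates at most one. $\blacksquare$

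### B.3 Running Time

This remark is not needed for Theorem 1.2. Karmarkar and Karp [10] pack any instance into $OPT+O(\log^2OPT)$ bins in polynomial time. This is at most $Z:=(1+1/K)\,OPT+CK$ for an absolute constant $C$.

The proof of Lemma 2.2 uses only that $\mathrm{Vol}\le Z$ and that the large items are packed in at most $Z$ bins. With $Z$ replacing $OPT$ in $U$, it therefore constructs a layout $Q$ with at most $U$ bins. In Step 2, it suffices to try $Q$ itself if $m\le K^2$, and the rearrangement of Lemma 2.3 otherwise, accepting the result if it saves bins. The same analysis gives at most $(\alpha+27/K)\,OPT+O(K)$ bins, and each update takes time polynomial in the input size and $1/\varepsilon$.

## References

[1] J. Balogh, J. Békési, G. Galambos, G. Reinelt. Lower bound for the online bin packing problem with restricted repacking. *SIAM J. Comput.* 38(1):398–410, 2008.

[2] S. Berndt, K. Jansen, K.-M. Klein. Fully dynamic bin packing revisited. *APPROX/RANDOM* 2015, 135–151.

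[3] B. Feldkord, M. Feldotto, A. Gupta, G. Guruganesh, A. Kumar, S. Riechers, D. Wajc. Fully-dynamic bin packing with little repacking. *ICALP* 2018, 51:1–51:24.

[4] B. Feldkord, M. Feldotto, S. Riechers. A tight approximation for fully dynamic bin packing without bundling. arXiv:1711.01231, 2017.

[5] W. Fernandez de la Vega, G. S. Lueker. Bin packing can be solved within $1+\varepsilon$ in linear time. *Combinatorica* 1(4):349–355, 1981.

[6] A. Gupta, G. Guruganesh, A. Kumar, D. Wajc. Fully-dynamic bin packing with limited repacking. arXiv:1711.02078, 2017.

[7] Z. Ivković. *Fully Dynamic Approximation Algorithms.* PhD thesis, University of Delaware.

[8] Z. Ivković, E. L. Lloyd. A fundamental restriction on fully dynamic maintenance of bin packing. *Inf. Process. Lett.* 59(4):229–232, 1996.

[9] K. Jansen, K.-M. Klein. A robust AFPTAS for online bin packing with polynomial migration. *ICALP* 2013; arXiv:1302.4213.

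[10] N. Karmarkar, R. M. Karp. An efficient approximation scheme for the one-dimensional bin-packing problem. *FOCS* 1982, 312–320.
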